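# Symmetry Breaking for Extremal Quasiconformal Homeomorphisms on the CR 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang asserted that there are smooth $S^1$-invariant CR structures on $S^3$ from which no extremal quasiconformal homeomorphism to the standard structure is equivariant. We give a short proof, based on a second circle action with weights $(1,2)$. Our examples have the same form as Tang's, with the direction of stretching reversed. A change of examples is unavoidable: we also prove that for those of Tang's structures which have small distortion, the identity is extremal among all quasiconformal homeomorphisms.

## 1. Introduction

Teichmüller theory compares two complex structures on a surface by means of a homeomorphism of least conformal distortion. Lempert raised the corresponding problem for two CR structures on a contact 3-manifold (see [11]), with quasiconformality understood in the sense of Korányi and Reimann [7], [8]. If both structures are invariant under a transversal circle action, one may ask whether an extremal homeomorphism can be chosen to commute with the action. Equivariant extremals are known on circle bundles over flat tori [12] and between certain domains in the Heisenberg group [13].

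Tang [11] studied the Hopf action on $S^3$. He showed that equivariant quasiconformal homeomorphisms cover area-preserving maps of $S^2$. He then found the least equivariant distortion for a family of structures obtained by lengthening the meridians of $S^2$. His main theorem, [11, Theorem 6.1], states that no extremal homeomorphism from a member of this family to the standard sphere is equivariant.

That statement cannot be proved as it stands, because it is false for the members of small distortion (Theorem 6.1 below). We do not decide it for the members of large distortion. The conclusion it was meant to establish is nevertheless true. We construct smooth invariant structures, of arbitrarily small distortion, from which a smooth contact map to the standard sphere does strictly better than every equivariant quasiconformal homeomorphism (Theorem 4.2).

The proof occupies Sections 3 and 4. It needs neither the variation formulas nor the modulus estimates of [11]. An equivariant map descends to an area-preserving map of the round sphere, and such a map cannot shorten all radii of a disc. The action with weights $(1,2)$ has a quotient of nonconstant curvature. There an area-preserving map can shorten all radii of a small disc, by moving it to a place of lower curvature.

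Sections 5 and 6 serve only to disprove the original statement. No result of [11] is used, although the form of the metrics and the passage to area-preserving maps come from that paper. Weighted circle actions are standard in Sasakian geometry [2]. Section 6 borrows Hersch's balancing argument [6] and a stopping-time smoothing of the kind used in [5].

## 2. Invariant CR Structures and Quasiconformal Homeomorphisms

On $S^3\subset\mathbb C^2$ let $\eta=\operatorname{Im}(\bar w_1dw_1+\bar w_2dw_2)$ and $H=\ker\eta$. A map is *equivariant* if it commutes with the action $w\mapsto e^{iu}w$. The Hopf projection $p:S^3\to S^2$ is given by $w_2/w_1=\tan(\theta/2)e^{i\phi}$.

Let $\lambda$ be a smooth positive function on $S^2$, equal to $1$ near the poles. The metric
$$ds_\lambda^2=\lambda^2d\theta^2+\lambda^{-2}\sin^2\theta\,d\phi^2\tag{2.1}$$
has the round area form. Its pullback to $H$ defines a smooth invariant CR structure $S^3_\lambda$. The standard structure, $\lambda\equiv1$, is written $S^3$. Its CR and anti-CR automorphisms are called *Möbius maps*.

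**Definition 2.1.** A homeomorphism $f$ is *quasiconformal* if

1. it is absolutely continuous on almost every curve of each smooth Legendrian fibration (ACL);
2. its horizontal differential $f_*$ maps $H$ to $H$ and is locally in $L^4$;
3. $\|f_*\|^2\le K|J|$ almost everywhere for some constant $K$, where $J=\det(f_*|_H)$.

The least such $K$ is the maximal dilatation $K(f)$, and $K(f)(q)=\|f_*\|^2/|J|$ is the dilatation at $q$. A map which minimizes $K(f)$ is *extremal*.

This is the usual analytic definition [10]. It includes all maps admitted in [11], as we check in the remark below.

Away from the two polar fibres we use the coordinates
$$w=\big(\cos\tfrac\theta2\,e^{i(s+t)},\ \sin\tfrac\theta2\,e^{i(s-t)}\big),\qquad x=\cos\theta .$$
Here $(s,t)$ is taken modulo the lattice $\Gamma$ generated by $(\pi,\pm\pi)$, and
$$\eta=ds+x\,dt,\qquad \tfrac14ds_\lambda^2=\frac{1-x^2}{\lambda^2}\,dt^2+\frac{\lambda^2\,dx^2}{4(1-x^2)}.\tag{2.2}$$

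The form $ds+x\,dt$ is left invariant on the Heisenberg group $\mathbb H=\mathbb R^3$, with product
$$(s,t,x)(s',t',x')=(s+s'-xt',\,t+t',\,x+x').$$
We give $\mathbb H$ the horizontal metric $dt^2+dx^2/4$ and the dilations $\delta_r(s,t,x)=(r^2s,rt,rx)$. An automorphism $L$ commuting with the dilations satisfies
$$L(s,t,0)=(js-\tfrac12abt^2,\ at,\ bt),\tag{2.3}$$
where $j$ is the determinant of its linear action on $(t,x)$. We call $(a,b,j)$ its *parameters*. If this linear action is conformal, we call $L$ a *similarity*; then $a^2+b^2/4=|j|$. For a map $f$ put
$$f_{q,r}(h)=\delta_{1/r}\big(f(q)^{-1}f(q\,\delta_rh)\big).$$

We quote two standard facts. The second is used only in Section 6.

**(A)** (Pansu [9]; see also [8].) Let $f$ be quasiconformal on a domain in $\mathbb H$. For almost every $q$, the maps $f_{q,r}$ converge locally uniformly, as $r\to0$, to an automorphism which commutes with the dilations and acts on $(t,x)$ by $f_*$. This *Pansu differentiability* is preserved by smooth contact changes of coordinates.

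**(B)** Let $f_n$ be quasiconformal embeddings into $\mathbb H$ of balls exhausting $\mathbb H$. Suppose that $K(f_n)\to1$, that $f_n(0)=0$, and that $f_n(0,1,0)$ stays in a compact subset of $\mathbb H\setminus\{0\}$. Then a subsequence converges locally uniformly to a similarity. Consequently, by the Cayley transform, a sequence of quasiconformal self-maps of $S^3$ with $K\to1$ has a subsequence which tends uniformly to the identity after postcomposition with Möbius maps.

Fact (B) combines local quasisymmetry ([8]; see [1, §2.3]), the theorem on limits of quasiconformal maps [4], and the Liouville theorem [7], [3].

*Remark.* In [11], ordinary differentiability almost everywhere is assumed in place of the $L^4$ condition. We show that this implies the $L^4$ condition. Work in charts modelled on $\mathbb H$ and write $f^*\eta=j\eta$. The ordinary Jacobian $jJ$ is locally integrable, since $f$ is a homeomorphism. By condition 3, it suffices to prove that $j=J$ almost everywhere.

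Put $X=\partial_t-x\partial_s$ and $Y=\partial_x$. The path from $q$ which follows $X,Y,-X,-Y$, each for time $r$, ends at $q+(r^2,0,0)$. By ACL, the local maximal functions of $|Xf|$ along $X$-lines and of $|Yf|$ along $Y$-lines are finite almost everywhere. Translation is continuous in measure. Hence there is a sequence $r\to0$ along which, for almost every $q$, these functions stay bounded at the corners of the path. The image of the path is then a Legendrian curve of length $O(r)$.

Translate so that $q=f(q)=0$, and write $f=(\sigma,\tau,y)$. Along the path, $(\tau,y)$ is within $o(r)$ of the linear image of a square of side $r$. Therefore $jr^2+o(r^2)=-\int y\,d\tau=Jr^2+o(r^2)$, as required.

## 3. A Lower Bound for Equivariant Homeomorphisms

**Proposition 3.1.** *Let $\lambda$ depend only on $\theta$, and let $0<\theta_0<\pi$. Every equivariant quasiconformal homeomorphism $f:S^3_\lambda\to S^3$ satisfies*
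$$\sqrt{K(f)}\int_0^{\theta_0}\lambda\,d\theta\ \ge\ \theta_0 .$$

*Proof.* The map $f$ commutes with translation in $s$, so the limit in (A) has $j=1$. Thus $J=1$ and $\|f_*\|\le\sqrt{K(f)}$ almost everywhere. The quotient homeomorphism $F$, from $(S^2,ds_\lambda^2)$ to the round sphere, is therefore ACL with $\|dF\|\le\sqrt{K(f)}$ and Jacobian $1$. So $F$ is $\sqrt{K(f)}$-Lipschitz and preserves area.

The cap $\{\theta\le\theta_0\}$ lies within distance $R=\int_0^{\theta_0}\lambda\,d\theta$ of the pole. Its image lies in a round cap of radius $\sqrt{K(f)}\,R$, and has the area of a round cap of radius $\theta_0$. ∎

## 4. Symmetry Breaking

**Lemma 4.1.** *Let $K>1$. There are a smooth contact diffeomorphism $g:S^3\to S^3$ with $K(g)\le K$, and constants $c,C,\theta_1>0$, such that for every $\lambda$ the dilatation of $g:S^3_\lambda\to S^3$ satisfies*
$$\log K(g)(q)\le 2\,|\log\lambda+c\theta^2|+C\theta^3\qquad(0<\theta\le\theta_1).\tag{4.1}$$

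*Proof.* The action $(w_1,w_2)\mapsto(e^{iu}w_1,e^{2iu}w_2)$ is free on $\{w_1\ne0\}$. The quotient is a plane $D$ with coordinate $\zeta=w_2/w_1^2$. The generator $T'$ of the action is the characteristic vector field of $\eta'=\eta/(1+|w_2|^2)$. Put
$$\mu=\frac{|w_2|^2}{1+|w_2|^2},\qquad \psi=\arg\zeta,\qquad P=\mu(1-\mu)(1-2\mu).$$
Then $\eta'=d\arg w_1+\mu\,d\psi$. The metric $|dw|^2/(1+|w_2|^2)$ on $H$ is conformal to the standard one, and it descends to the smooth metric
$$\frac{d\mu^2}{4P}+P\,d\psi^2$$
on $D$. The area form is $\frac12d\eta'$ and the curvature is $-2P''=12-24\mu$. So the curvature has a strict maximum at the origin $o$. The horizontal lifts of the meridians of $S^2$ project to the geodesic rays from $o$, and the distance from $o$ is $r=\theta/2+O(\theta^3)$.

Let a point $o_u$ move along a ray from $o_0=o$, and let $k_u$ be the curvature at $o_u$. In normal coordinates $z$ at $o_u$, chosen smoothly in $u$, the area density is $m_u(z)=1-k_u|z|^2/6+O(|z|^3)$. The smooth map
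$$\Phi_u(z)=z\Big(2\int_0^1m_u(vz)\,v\,dv\Big)^{1/2}=z\Big(1-\frac{k_u}{24}|z|^2+O(|z|^3)\Big)$$
carries this area to Euclidean area, as one sees in polar coordinates. Hence $F_u=\Phi_u^{-1}\circ\Phi_0$ is a smooth family of area-preserving embeddings into $D$ of a disc about $o$, with $F_0=\mathrm{id}$.

In normal coordinates at $o$ and $o_u$,
$$F_u(z)=z\Big(1-\frac{k_0-k_u}{24}|z|^2\Big)+O(|z|^4).$$
In the orthonormal polar frames, $dF_u$ thus has radial entry $1-(k_0-k_u)r^2/8+O(r^3)$ and off-diagonal entries $O(r^3)$. Its determinant is $1$, so
$$dF_u=\big(I+O(\theta^3)\big)\begin{pmatrix}e^{-c\theta^2}&0\\0&e^{c\theta^2}\end{pmatrix},\qquad c=\frac{k_0-k_u}{32}.\tag{4.2}$$
Here $c>0$ when $u>0$.

The velocity field of $F_u$ is Hamiltonian. Cut off its Hamiltonian outside a neighbourhood of $o$, obtaining a compactly supported function $G_u$ on $D$. Let $V_u$ be the section of $H$ with $V_u\lrcorner\,d\eta'=-dG_u$. By Cartan's formula, $V_u+G_uT'$ preserves $\eta'$. Extended by zero, this field generates a contact isotopy $g_u$ of $S^3$. For small $u>0$, the map $g=g_u$ has $K(g)\le K$ and covers $F_u$ near $o$.

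Passing to the source metric (2.1) multiplies (4.2) on the right by $\operatorname{diag}(\lambda^{-1},\lambda)$. Dilatation depends only on the conformal classes of the metrics, so (4.1) follows. ∎

**Theorem 4.2.** *For every $K>1$ there is a smooth function $\lambda=\lambda(\theta)$, with $K^{-1/2}e^{-1}\le\lambda\le1$ and $\lambda=1$ near the poles, such that*

1. *some smooth contact diffeomorphism $g:S^3_\lambda\to S^3$ has $K(g)\le K$;*
2. *the infimum of $K(f)$ over all equivariant quasiconformal homeomorphisms $f:S^3_\lambda\to S^3$ exceeds $K$.*

*In particular, no extremal quasiconformal homeomorphism between $S^3_\lambda$ and $S^3$ is equivariant.*

*Proof.* Take $g$ from Lemma 4.1. Choose $\theta_0<\frac12\min(\theta_1,\pi)$ so small that $C\theta\le c$ and $3c\theta^2\le\min(1,\log K)$ on $[0,2\theta_0]$. The function $\lambda_*=K^{-1/2}e^{-c\theta^2/2}$ has integral less than $K^{-1/2}\theta_0$ over $[0,\theta_0]$. We can therefore choose a smooth $\lambda$, equal to $1$ near $0$ and on $[2\theta_0,\pi]$, with
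$$\lambda_*\le\lambda\le1,\qquad\int_0^{\theta_0}\lambda\,d\theta<K^{-1/2}\theta_0 .$$
Assertion 2 follows from Proposition 3.1.

For $0<\theta\le2\theta_0$ we have
$$-\log K+c\theta^2\le2(\log\lambda+c\theta^2)\le2c\theta^2\le\log K-c\theta^2,$$
so (4.1) gives $K(g)(q)\le K$. At all other points $\lambda=1$, and $K(g)(q)\le K$ by the choice of $g$. This proves assertion 1. ∎

*Remark.* The gap between assertions 1 and 2 survives any uniformly small change of the invariant CR structure. Symmetry is therefore broken on a $C^0$-open set of smooth invariant structures. Since our choices give $K^{-2/3}\le\lambda\le1$, this set has the standard structure in its closure.

## 5. Variation of the Distortion on the Clifford Torus

Tang's examples are the $S^3_\lambda$ with $1\le\lambda\le\Lambda$, where the value $\Lambda>1$ is taken exactly on the equator. The identity $S^3_\lambda\to S^3$ then has maximal dilatation $\Lambda^2$. It is attained on the Clifford torus $\mathbb T=\{x=0\}=\mathbb R^2/\Gamma$.

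The flow proposed in [11, §6] to lower this dilatation has a Hamiltonian depending only on $|w_1|$. It is therefore equivariant, and by [11, Theorem 4.3] it cannot succeed. The slip is in equation (6.6) of that paper, where the term $-2r$ in the coefficient of $u_r$ should be $-4r$. After this correction, the first two conditions of (6.6) are incompatible for radial $u$. We now show that the second variation is in fact nonnegative.

Put
$$V(y,a,b,j)=|j|^{-1/2}\Big((1-y^2)a^2+\frac{b^2}{4(1-y^2)}\Big)^{1/2}.$$
Suppose that $f:S^3_\lambda\to S^3$ has a Pansu differential with parameters $(a,b,j)$ at $q\in\mathbb T$, and let $y=x(f(q))$. Applying $f_*$ to $\partial_t$ and using (2.2), we get
$$K(f)(q)\ge\Lambda^2\,V(y,a,b,j)^2.\tag{5.1}$$

Integrals over $\mathbb T$ are normalized to have total mass $1$, and $\|\cdot\|$ now denotes the $L^2$ norm. The characters of $\mathbb T$ are $e^{i(kt+ls)}$ with integers $k\equiv l \pmod 2$. Let $\Pi$ be the orthogonal projection onto the span of those with $(k,l)=(\pm1,\pm1)$ or $(\pm2,0)$.

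**Proposition 5.1.** *There is $\beta\in(0,\frac12)$ with the following property. Let $\sigma-s$, $\tau-t$ and $y$ be smooth real functions on $\mathbb T$ with $\sigma_t+y\tau_t=0$. Put $J=\sigma_s+y\tau_s$. If $|\tau-t|$, $|y|$, $|\tau_t-1|$, $|y_t|$ and $|J-1|$ are at most $\beta$, then*
$$\int V(y,\tau_t,y_t,J)\ \ge\ 1+\frac1{20}\int\big(y_t^2+(J-1)^2\big)-\|\Pi y\|^2.\tag{5.2}$$

*Proof.* Use $(s,\tau)$ as coordinates on $\mathbb T$, and put $u=s-\sigma$. Since $d\sigma+y\,d\tau=J\,ds$, we have $u_\tau=y$ and $u_s=1-J$. The left side of (5.2) is the integral, in these coordinates, of
$$V(u_\tau,1,u_{\tau\tau},1-u_s)=1+\tfrac12u_s+\tfrac18\big(u_{\tau\tau}^2+3u_s^2-4u_\tau^2\big)+O\big(\beta(u_{\tau\tau}^2+u_s^2+u_\tau^2)\big).$$

Let $E=\int(u_{\tau\tau}^2+3u_s^2)$, so that $\int u_\tau^2\le E$. Every character other than the six singled out above satisfies $7k^2\le k^4+3l^2$. This is clear if $k=0$ or $|k|\ge3$. In the remaining cases, parity gives $|l|\ge3$ when $|k|=1$, and $|l|\ge2$ when $|k|=2$. Hence
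$$\int u_\tau^2\le \tfrac17E+\|\Pi'y\|^2,$$
where $\Pi'$ is the analogue of $\Pi$ in the coordinates $(s,\tau)$.

Comparing the six Fourier coefficients in the two coordinate systems gives $\|\Pi'y\|\le\|\Pi y\|+O(\beta\sqrt E)$. So the left side of (5.2) is at least
$$1+\big(\tfrac3{56}-O(\beta)\big)E-\|\Pi y\|^2.$$
Finally, $E\ge(1-O(\beta))\int(y_t^2+(J-1)^2)$ and $\frac3{56}>\frac1{20}$. ∎

## 6. Extremality of the Identity in Tang's Examples

**Theorem 6.1.** *There is $\Lambda_0>1$ with the following property. If $1\le\lambda\le\Lambda\le\Lambda_0$ and $\lambda=\Lambda$ on the equator, then every quasiconformal homeomorphism $f:S^3_\lambda\to S^3$ has $K(f)\ge\Lambda^2$. Thus the identity is both extremal and equivariant.*

A competitor need not be smooth, and its derivative need not be close to the identity. We shall smooth it at a variable scale before applying Proposition 5.1.

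Give the plane $\{x=0\}$ the translation-invariant distance $d$ with $d(0,(s,t))=\max(|s|^{1/2},|t|)$, and write $B(q,r)$ for its balls. A homeomorphism $f$ of $S^3$ which is uniformly close to the identity lifts to the slab $\{|x|\le\frac12\}\subset\mathbb H$, with $f-\mathrm{id}$ small and $\Gamma$-periodic. We write $f(s,t,0)=(\sigma,\tau,y)$ and put $r_0=1/100$. In this section $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Lemma 6.2.** *Let $r:\mathbb T\to(0,r_0]$ be $1$-Lipschitz for $d$. There are smooth functions $\tilde\sigma,\tilde\tau$, with $\tilde\sigma-s$ and $\tilde\tau-t$ periodic, which have the following property.*

*Suppose that $f_{q,r(q)}$ is within a sufficiently small $\varepsilon$ of the map (2.3) on $B(0,3)$, where $|a-1|,|b|,|j-1|\le\frac12$. Then $\tilde\tau_t(q)>0$. Moreover, with $\tilde y=-\tilde\sigma_t/\tilde\tau_t$ and $\tilde J=\tilde\sigma_s+\tilde y\tilde\tau_s$, we have at $q$*
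$$|\tilde\tau-\tau|+|\tilde y-y|\le C\varepsilon r,\qquad|\tilde\tau_t-a|+|\tilde y_t-b|+|\tilde J-j|\le C\varepsilon .$$

*Proof.* Choose a maximal disjoint family of balls $B(z_i,r_i/20)$ in $\mathbb T$, with $r_i=r(z_i)$, and lift it to the plane. The balls $B(z_i,r_i/4)$ cover. The balls $B(z_i,r_i/2)$ have bounded overlap, and those which meet have comparable radii. Take a periodic partition of unity $\chi_i$ subordinate to the latter balls, with $|\partial_s^m\partial_t^n\chi_i|\le Cr_i^{-2m-n}$ for $2m+n\le2$.

Let $P_i$ be the orthogonal projection of $L^2(B(z_i,r_i))$ onto the span of $1,t,t^2,s$. Put $Sh=\sum\chi_iP_ih$. The operator $S$ is linear, commutes with $\Gamma$, and fixes these four polynomials. By scaling,
$$|\partial_s^m\partial_t^nSh(q)|\le C\,r(q)^{-2m-n}\sup_{B(q,3r(q))}|h|\qquad(2m+n\le2).\tag{6.1}$$
Define $\tilde\sigma=S\sigma$ and $\tilde\tau=S\tau$.

Centre the coordinates $(s,t)$ at $q$, and put $r=r(q)$ and $u=\sigma+y(q)\tau$. By the group law, the hypothesis gives
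$$\tau=\tau(q)+at+O(\varepsilon r),\qquad u=u(q)+js-\tfrac12abt^2+O(\varepsilon r^2)$$
on $B(q,3r)$. Apply (6.1) to the two remainders. With $\tilde u=Su$, we obtain at $q$
$$\tilde\tau=\tau+O(\varepsilon r),\qquad\tilde\tau_t=a+O(\varepsilon),\qquad\tilde\tau_{tt},\ \tilde\tau_s=O(\varepsilon/r),$$
$$\tilde u_t=O(\varepsilon r),\qquad\tilde u_{tt}=-ab+O(\varepsilon),\qquad\tilde u_s=j+O(\varepsilon).$$
The lemma follows, because $\tilde y=y(q)-\tilde u_t/\tilde\tau_t$ and $\tilde J=\tilde u_s+(\tilde y-y(q))\tilde\tau_s$. ∎

*Proof of Theorem 6.1.* Suppose the theorem fails. Then there are $\Lambda_n\to1$ and $f_n:S^3_{\lambda_n}\to S^3$ with $K(f_n)<\Lambda_n^2$.

*Step 1: Normalization.* By Fubini's theorem, a null set of $S^3$ meets almost every $SU(2)$-translate of $\mathbb T$ in a set of area zero. Precompose $f_n$ with a generic element of $SU(2)$ sufficiently close to the identity. We may then assume in addition that, at almost every point of $\mathbb T$, the map $f_n$ is Pansu differentiable with dilatation less than $\Lambda_n^2$. Postcomposition with Möbius maps preserves this property.

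As self-maps of the standard sphere, the $f_n$ have maximal dilatation at most $\Lambda_n^4$. By (B), we may assume that $f_n\to\mathrm{id}$ uniformly.

For $\xi=(\alpha_1,\alpha_2,\omega)\in\mathbb C^3$, let $M_\xi$ be the Möbius map obtained at time one from the vector field
$$\alpha-(w_1\bar\alpha_1+w_2\bar\alpha_2)\,w+(\omega w_2,-\bar\omega w_1).$$
The map $\xi\mapsto\Pi(x\circ M_\xi|_{\mathbb T})$ vanishes at $0$. Its derivative there is
$$\xi\mapsto2\operatorname{Re}(\alpha_1\bar w_1-\alpha_2\bar w_2+2\omega\bar w_1w_2),$$
which is an isomorphism onto the real functions in the range of $\Pi$. By degree theory, for large $n$ there are $\xi_n\to0$ with $\Pi(x\circ M_{\xi_n}\circ f_n|_{\mathbb T})=0$. Replace $f_n$ by $M_{\xi_n}\circ f_n$.

*Step 2: Approximation by similarities.* Fix $\gamma=\beta/3$ and $W=\{|s|\le100,\ |t|\le10,\ |x|\le10\}$. For $q\in\mathbb T$ and $0<r\le r_0$, put
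$$\Delta(q,r)=\max_W|f_{q,r}-\mathrm{id}|.$$
This is continuous in $(q,r)$. Let $\varepsilon>0$ be small compared with $\gamma^2$ and $r_0$. For large $n$, the map $f=f_n$ has the following properties.

(i) At almost every $q\in\mathbb T$ it has a Pansu differential, and $v(q):=V(y,a,b,j)<1$.

(ii) We have $\Pi y=0$ and $|\tau-t|,|y|\le\varepsilon$. Also $\Delta(q,r)<\gamma$ for $\varepsilon\le r\le r_0$.

(iii) If $\Delta(q,r)\le\gamma$, then $f_{q,r}$ is within $\varepsilon$ of a similarity on $W$.

Properties (i) and (ii) follow from Step 1 and (5.1). Suppose (iii) fails at $(q_n,r_n)$ for infinitely many $n$. Then $r_n\to0$, since $f_n\to\mathrm{id}$. The maps $(f_n)_{q_n,r_n}$ fix $0$ and move $(0,1,0)$ by at most $\gamma$. On the Heisenberg balls of radius $r_n^{-1/2}$ their dilatations tend to $1$. This follows from (2.2), because $x$ and $x\circ f_n$ tend to $0$ on the corresponding subsets of $S^3$. Now (B) gives a contradiction.

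*Step 3: Smoothing.* Call $B(z,r)$ *critical* if $\Delta(z,r)=\gamma$. By (ii), critical balls have radius less than $\varepsilon$. Let $\Omega\subset\mathbb T$ be their union and $m$ its measure. Put
$$\rho(q)=\sup\{(r-d(z,q))^+:\ B(z,r)\text{ critical}\},$$
with $\rho=0$ if there are no critical balls. Then $\rho$ is $1$-Lipschitz, $\rho\le\varepsilon$, and $\Omega=\{\rho>0\}$. By (ii) and the intermediate value theorem, $\Delta(q,r)<\gamma$ whenever $\rho(q)<r\le r_0$.

Apply Lemma 6.2 with the scale function $\rho+\kappa$, where $0<\kappa<\varepsilon$. By (iii), its hypothesis holds at every point, with a similarity whose parameters are within $2\gamma$ of $(1,0,1)$. So $(\tilde\sigma,\tilde\tau,\tilde y)$ satisfies the hypotheses of Proposition 5.1. Put $\tilde v=V(\tilde y,\tilde\tau_t,\tilde y_t,\tilde J)$. Since $V(0,a,b,j)=1$ for a similarity and $\Pi y=0$, we have
$$\tilde v\le1+C\varepsilon,\qquad\|\Pi\tilde y\|\le C\int|\tilde y-y|\le C\varepsilon(m+\kappa).\tag{6.2}$$

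Outside $\Omega$ the scale is $\kappa$. Lemma 6.2, applied there with the Pansu differential, shows that $\tilde v\to v$ almost everywhere on $\mathbb T\setminus\Omega$ as $\kappa\to0$. By (i), (6.2) and bounded convergence,
$$\limsup_{\kappa\to0}\int\tilde v\le1+C\varepsilon m,\qquad\text{with strict inequality if }m=0.\tag{6.3}$$

*Step 4: The contribution of the critical balls.* Call a critical ball $B(z,r)$ *large* if $\rho(z)\le2r$. A critical ball which is not large lies in another of more than twice its radius. The radii are bounded, so the large balls cover $\Omega$. By Vitali's covering lemma, the union of their halves $B(z,r/2)$ has measure at least $cm$.

Let $B(z,r)$ be large, and let $L$ be the similarity given by (iii), with parameters $(a,b,j)$. Then $\max_W|L-\mathrm{id}|\ge\gamma/2$. A similarity with $a,j>0$ is determined by $(b,j)$ and depends smoothly on it. Hence $b^2+(j-1)^2\ge c\gamma^2$.

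Let $q=z\,\delta_rh_0\in B(z,r/2)$ and $\kappa\le r/2$. The scale $r'=\rho(q)+\kappa$ lies in $[r/2,3r]$, and
$$f_{q,r'}(h)=\delta_{r/r'}\big(f_{z,r}(h_0)^{-1}f_{z,r}(h_0\,\delta_{r'/r}h)\big).$$
For $h\in B(0,3)$, both arguments of $f_{z,r}$ lie in $W$. Since $L$ is an automorphism commuting with dilations, $f_{q,r'}$ is within $C\varepsilon$ of $L$ on $B(0,3)$. Lemma 6.2 now gives $\tilde y_t^2+(\tilde J-1)^2\ge c\gamma^2$ at $q$. By Fatou's lemma,
$$\liminf_{\kappa\to0}\int\big(\tilde y_t^2+(\tilde J-1)^2\big)\ge c\gamma^2m.\tag{6.4}$$

Inserting (6.2), (6.3) and (6.4) into (5.2), we obtain
$$c\gamma^2m\le C\varepsilon m,$$
with strict inequality if $m=0$. This is impossible when $m=0$. It is also impossible when $m>0$, once $\varepsilon<c\gamma^2/C$. ∎
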